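\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{corstar}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Recurrence of stationary walks on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
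Let $\Lambda$ be a discrete subgroup of a connected semisimple real Lie group $G$ with finite center and no compact factor. We consider walks on $\Lambda\backslash G$ whose increments form an arbitrary ergodic stationary sequence. If the speed is positive and finite in each simple factor, we show that the walk is recurrent and ergodic when the Brownian motion is recurrent, and transient otherwise. This removes independence, Zariski density and rank one from a criterion of B\'enard. For products of groups $SO(d,1)$, the condition on the speeds is also necessary: if one of them is zero or infinite, the criterion fails for some $\Lambda$. We also prove a dichotomy that requires no assumption on moments or speed.
\end{abstract}

\tableofcontents

\bigskip
{\small {\bf Mathematics Subject Classification}: 22E40, 37A40, 37B20, 37H15.}

{\small {\bf Key words}: Homogeneous spaces, Stationary walks, Geodesic flow, Brownian motion, Recurrence.}

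\section{Introduction}

This paper asks which motions on a homogeneous space of infinite volume come back to their starting point. The model answer is due to Hopf, Tsuji and Sullivan \cite{Hopf,Tsu,Sul}: the geodesic flow of a hyperbolic manifold is recurrent and ergodic if the Brownian motion is recurrent, and transient if it is not. Kaimanovich \cite{Kai94} extended this to rank one symmetric spaces and spread-out random walks. B\'enard \cite[Theorem 2]{Ben} then proved the same alternative for walks whose increments are independent, have a finite first moment, and generate a Zariski-dense subgroup of a rank one group. In higher rank, \cite{BLLO,KOW} characterize the recurrence of one-parameter diagonal flows by directional Poincar\'e series, for Bowen--Margulis--Sullivan measures satisfying a balancedness condition.

The recurrence of walks with dependent increments has been studied at length on $\R^d$, see \cite{Sch}. We treat it on quotients of semisimple groups. It turns out that neither independence nor Zariski density plays a role in the alternative above. What matters is the speed of the walk.

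\bigskip

Throughout, $G$ is a connected semisimple real Lie group with finite center and no compact factor, $K$ is a maximal compact subgroup, $\Lambda$ is a discrete subgroup, and $X=\Lambda\backslash G$ carries its Haar measure $\vol$. The symmetric space $G/K$, with base point $o$, is a product of $r$ irreducible factors. We write $|g|_i$ for the distance from $o$ to $go$ in the $i$-th factor, and $|g|=\sum_i|g|_i$.

A \emph{stationary walk} is given by an invertible ergodic transformation $T$ of a standard probability space $(\Omega,\PP)$ and a measurable map $b:\Omega\to G$. We set $w_0=e$ and, for $n\geq1$,
$$w_n(\omega)=b(\omega)b(T\omega)\cdots b(T^{n-1}\omega),\qquad w_{-n}(\omega)=w_n(T^{-n}\omega)^{-1}.$$
Every ergodic stationary sequence of increments can be written in this way. The walk \emph{has speeds} $\lambda_1,\dots,\lambda_r\in[0,\infty]$ if $|w_n|_i/n\to\lambda_i$ almost surely as $n\to+\infty$. By Kingman's theorem, it has finite speeds as soon as $\E|b|<\infty$.

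The walk on $X$ is \emph{recurrent} if for almost every $(\omega,x)$ the trajectory $(xw_n(\omega))_{n\geq0}$ accumulates at $x$, and \emph{transient} if almost every trajectory tends to infinity. It is \emph{ergodic} if the skew product
$$T_X(\omega,x)=(T\omega,xb(\omega))$$
is ergodic for $\PP\otimes\vol$. It has \emph{locally integrable Green functions} if, for almost every $\omega$ and every compact $F\subseteq X$, the function $x\mapsto\sum_{n\geq0}1_F(xw_n(\omega))$ is locally integrable.

\begin{theorem}[Recurrence criterion]\label{th1}
Consider a stationary walk with speeds $0<\lambda_i<\infty$ for all $i$. If the Brownian motion on $X/K$ is recurrent, then the walk on $X$ is recurrent and ergodic. Otherwise, it is transient with locally integrable Green functions.
\end{theorem}

Taking $b$ constant, we see that the geodesic flow, in any direction that is non-zero in each factor, is recurrent exactly when the Brownian motion is. Taking independent Zariski-dense increments in rank one, we recover B\'enard's theorem (see the remark that ends Section \ref{sec2}). Theorem \ref{th1} also covers Markovian or quasi-periodic increments, and independent increments confined to a proper algebraic subgroup, whenever their speeds are positive and finite. In finite volume, the ergodicity of such skew products for $PSL_2(\R)$ is proved in \cite[Proposition 5.1]{Dou}.

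\bigskip

Our second theorem separates the two implications of the criterion and gives the exact range of speeds for each of them.

\begin{theorem}[Zero and infinite speed]\label{th2}
Assume that $G$ has rank one, and consider a stationary walk with speed $\lambda\in[0,\infty]$.
\begin{itemize}
\item[(a)] If $\lambda<\infty$ and the geodesic flow on $X$ is recurrent, then so is the walk.
\item[(b)] If $\lambda>0$ and the geodesic flow on $X$ is transient, then so is the walk.
\end{itemize}
Assume further that $G=SO_e(d,1)$ with $d\geq2$.
\begin{itemize}
\item[(c)] If $\lambda=\infty$, there is a discrete subgroup $\Lambda$ for which the geodesic flow is recurrent and the walk is transient.
\item[(d)] If $\lambda=0$, there is a discrete subgroup $\Lambda$ for which the geodesic flow is transient and the walk is recurrent.
\end{itemize}
\end{theorem}

Statements (c) and (d) apply to \emph{every} walk with the given speed. Hence they turn Theorem \ref{th1} into an equivalence.

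\begin{corstar}
Assume that $G$ is locally isomorphic to a product of groups $SO(d_i,1)$. A stationary walk with speeds $\lambda_1,\dots,\lambda_r$ has the same recurrence type as the Brownian motion for all discrete subgroups $\Lambda$ if and only if $0<\lambda_i<\infty$ for all $i$.
\end{corstar}

Many walks of infinite speed still obey a dichotomy, governed by a series that depends on the walk. Call a stationary walk \emph{regular} if, almost surely, $w_n$ converges as $n\to+\infty$ and as $n\to-\infty$ to two transverse points of the flag variety (see Section \ref{sec-not}). In rank one, this means that the two ends of the path $(w_no)_{n\in\Z}$ converge to distinct boundary points. All Zariski-dense random walks are regular, by \cite[Lemmas 2.1, 2.4, 2.8]{Ben} and the independence of the past and the future.

\begin{theorem}[Dichotomy without moments]\label{th3}
A regular stationary walk on $X$ is either recurrent and ergodic, or transient with locally integrable Green functions. If $F\subseteq X$ is compact, $K$-invariant and of positive measure, then the series
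$$\sum_{n\geq0}\vol(F\cap Fw_n)$$
diverges almost surely in the first case and converges almost surely in the second.
\end{theorem}

Two questions are not settled here. We do not know whether Theorem \ref{th2}(a) extends to groups with several rank one factors when some of the speeds vanish. Also, we prove (c) and (d) only for $SO_e(d,1)$. Some restriction is needed in (c): if a simple group $G$ has property (T), recurrence of the Brownian motion forces $\vol(X)<\infty$, and then every stationary walk is recurrent.

\bigskip
\noindent{\bf Organization of the paper.}

Section \ref{sec2} proves Theorem \ref{th3} and deduces Theorem \ref{th1} from it.

Section \ref{sec3} proves Theorem \ref{th2} and its corollary. It relies on a covering estimate for geodesic rays and on a family of quotients modelled on trees.

Section \ref{app} is an appendix, which derives from the theory of spherical functions the correlation estimates used in both sections.

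\section{Recurrence criterion}\label{sec2}

In this section we prove Theorems \ref{th3} and \ref{th1}.

\subsection{Notations and strategy}\label{sec-not}

Passing to a finite cover, we assume that $G=G_1\times\dots\times G_r$ with each $G_i$ simple. Let $\ka=\bigoplus\ka_i$ be a Cartan subspace orthogonal to the Lie algebra of $K$, and let $\ka^+$ be a closed Weyl chamber. Put $a_v=\exp v$, $A=\exp\ka$ and $M=Z_K(\ka)$. Let $N$ and $N^-$ be the unipotent groups given by the positive and the negative roots, and put $P=MAN$, $P^-=MAN^-$. We write $\ell(g)=(|g|_1,\dots,|g|_r)$.

Let $\xi_0^+,\xi_0^-\in G/P$ be the flags fixed by $P$ and $P^-$. A pair of flags is \emph{transverse} if it lies in the $G$-orbit of $(\xi_0^-,\xi_0^+)$, whose stabilizer is $MA$. A sequence $g_n\in k_na_{v_n}K$, with $k_n\in K$ and $v_n\in\ka^+$, \emph{converges to the flag} $\xi$ if $k_n\xi_0^+\to\xi$ and $\alpha(v_n)\to\infty$ for all positive roots $\alpha$. This convergence is equivariant under left multiplication, and is not affected by bounded perturbations on the right.

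We use the following results of Hopf, see \cite[Sections 1.1 and 2.2]{Aar}.

\begin{fact}\label{fact-hopf}
Let $U$ be an invertible transformation preserving a $\sigma$-finite measure $\nu$, and let $p,f\in L^1(\nu)$ with $p>0$. Up to null sets, the conservative parts of $U$ and $U^{-1}$ are both equal to $\{\sum_{n\geq0}p\circ U^n=\infty\}$, and $\sum_{n\geq0}|f|\circ U^n$ is finite elsewhere. If $U$ is conservative, then $\sum_{j<n}f\circ U^j/\sum_{j<n}p\circ U^j$ converges almost everywhere to the conditional expectation of $f/p$ on the invariant sets, for the measure $p\nu$.
\end{fact}

Thus the walk is recurrent when $T_X$ is conservative, and transient when $T_X$ is totally dissipative. Two operations preserve recurrence, transience and ergodicity, in both directions.
\begin{itemize}
\item \emph{Conjugating} by a measurable map $h:\Omega\to G$ replaces $w_n(\omega)$ with $h(\omega)^{-1}w_n(\omega)h(T^n\omega)$. The two skew products are isomorphic via $(\omega,x)\mapsto(\omega,xh(\omega))$.
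\item \emph{Inducing} on a set $\Omega'$ of positive measure, with return time $\tau$, replaces $(T,b)$ with $(T^\tau,w_\tau)$. The new skew product is the first return map of $T_X$ to $\Omega'\times X$, a set that almost every orbit visits infinitely often. The speeds are divided by $\PP(\Omega')$.
\end{itemize}
If the speeds are finite, we may induce on $\{\sup_{n\geq1}|w_n|/n\leq R\}$ for a large $R$. Then $|w_\tau|\leq R\tau$ is integrable. So \emph{a walk with finite speeds may be assumed to satisfy $\E|b|<\infty$}.

\bigskip

{\bf The strategy is as follows.} Up to small errors, $\vol(F\cap Fg)$ is a non-increasing function of $\ell(g)$, and the sum of this function along the diagonal detects the recurrence of the Brownian motion (Section \ref{sec-cor}). Hopf's argument shows that a walk is transient, or else recurrent and ergodic (Section \ref{sec-hopf}). The main step is that transience forces the series of Theorem \ref{th3} to converge. We prove this for increments in a Weyl chamber (Section \ref{sec-chamber}), and reduce to that case by conjugating and inducing.

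\subsection{Correlations}\label{sec-cor}

Let $\pi$ be the representation of $G$ on $L^2(X)$, and let $\Delta\leq0$ be the Laplacian of $X/K$. For a bounded $K$-invariant Borel set $F\subseteq X$ of positive measure, put
$$\Phi_F(g)=\vol(F\cap Fg)=\langle\pi(g)1_F,1_F\rangle,\qquad \cG_F=\int_0^\infty\langle e^{t\Delta}1_F,1_F\rangle\,dt.$$
The Brownian motion on $X/K$ is recurrent if and only if $\cG_F=\infty$. The next lemma is proved in the appendix. We write $\mathbf 1=(1,\dots,1)\in\R^r$.

\begin{lemma}\label{lem-cor}
There are constants $c,C>0$, independent of $\Lambda$, and for each $F$ as above a finite measure $\sigma_F$ on $[0,c]^r$, such that the function
$$\theta_F(t)=\int e^{-\langle s,t\rangle}\,d\sigma_F(s)+\vol(F)\,e^{-c\min_it_i}\qquad(t\in\R_+^r)$$
has the following properties.
\begin{itemize}
\item[(i)] For all $g\in G$, $\ \theta_F(\ell(g))-C\vol(F)e^{-c\min_i|g|_i}\leq\Phi_F(g)\leq C\,\theta_F(\ell(g))$.
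\item[(ii)] For any other such set $F'$, the ratio $\Phi_{F'}(g)/\theta_F(\ell(g))$ is bounded on $G$.
\item[(iii)] The quantities $\vol(F)+\sum_{n\geq1}\theta_F(n\mathbf 1)$ and $\vol(F)+\cG_F$ agree up to a factor $C$.
\item[(iv)] If $G_i$ has rank at least two, then $s_i=0$ for $\sigma_F$-almost every $s$. If $\sigma_F\neq0$, then some non-zero vector of $L^2(X)$ is fixed by all the factors of rank at least two.
\end{itemize}
Moreover:
\begin{itemize}
\item[(v)] If $G$ has rank one and $0$ is not in the spectrum of $\Delta$, there is $c'>0$ such that $|\langle\pi(g)f,f'\rangle|\leq Ce^{-c'|g|}\|f\|\|f'\|$ for all $K$-invariant $f,f'\in L^2(X)$.
\end{itemize}
\end{lemma}

Note that $\theta_F$ is non-increasing in each variable, and that a bounded change of $t$ multiplies $\theta_F(t)$ by a bounded factor. Until the end of Section \ref{sec2}, we fix a compact $F$ and write $\theta=\theta_F$. The integral over $F'$ of the Green function of $F'$ is $\sum_n\Phi_{F'}(w_n)$. So by (ii), the walk is transient with locally integrable Green functions as soon as
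\begin{equation}\label{eq-sum}
\sum_{n\geq0}\theta(\ell(w_n))<\infty\quad\text{almost surely.}
\end{equation}

\subsection{Hopf's argument}\label{sec-hopf}

Let $U^\pm(\omega)$ be the group of all $u\in G$ such that $w_n(\omega)^{-1}uw_n(\omega)\to e$ as $n\to\pm\infty$.

\begin{lemma}\label{lem-hopf}
Suppose that $U^+(\omega)$ and $U^-(\omega)$ generate $G$ for almost every $\omega$. Then the walk on $X$ is either transient, or recurrent and ergodic.
\end{lemma}

\begin{proof}
Equip $X$ with the quotient of a left invariant Riemannian metric on $G$, and fix $x_0\in X$. For large $L$, the function $p(x)=e^{-Ld(x,x_0)}$ is integrable. Moreover $p(xg)/p(x)\to1$ as $g\to e$, uniformly in $x$.

Since $xuw_n=xw_n\cdot w_n^{-1}uw_n$, the set $C^\pm_\omega=\{x:\sum_{n\geq0}p(xw_{\pm n}(\omega))=\infty\}$ is invariant under $U^\pm(\omega)$. By Fact \ref{fact-hopf}, for almost every $\omega$ the sets $C_\omega^+$ and $C_\omega^-$ agree up to a null set. Their common class is then fixed by every element of $G$, so it is null or conull. As $T$ is ergodic, the same case occurs for almost all $\omega$. Hence the walk is transient or recurrent.

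Assume it is recurrent. Let $f(\omega,x)=\varphi(\omega)\psi(x)p(x)$, with $\varphi$ bounded and $\psi\in C_c(X)$. Put
$$f^\pm=\limsup_{n\to\infty}\frac{\sum_{j<n}f\circ T_X^{\pm j}}{\sum_{j<n}p\circ T_X^{\pm j}}.$$
Replacing $x$ with $xu$, for $u\in U^\pm(\omega)$, changes the $j$-th term of each sum by $o(p(xw_{\pm j}))$. As the denominators diverge, $f^\pm(\omega,\cdot)$ is $U^\pm(\omega)$-invariant on $C^\pm_\omega$. By Fact \ref{fact-hopf}, both $f^+$ and $f^-$ are almost everywhere equal to the conditional expectation of $\varphi\psi$ on the invariant sets. As before, this function depends only on $\omega$. It is $T$-invariant, hence constant. The products $\varphi\psi$ span a dense subspace of $L^1(\PP\otimes p\vol)$, so $T_X$ is ergodic.
\end{proof}

\subsection{Walks in a Weyl chamber}\label{sec-chamber}

For $\varepsilon>0$, let $\ka^+_\varepsilon$ be the set of $v\in\ka$ such that $\alpha(v)\geq\varepsilon$ for every positive root $\alpha$.

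\begin{proposition}\label{prop-chamber}
Suppose that $b\in M\exp(\ka_\varepsilon^+)$ almost surely. Then either the walk is recurrent and ergodic, or \eqref{eq-sum} holds.
\end{proposition}

The proof uses a substitute for the Markov property. It is a form of the quasi-independence of returns that Aaronson and Sullivan \cite{AS} established for geodesic flows.

\begin{lemma}\label{lem-product}
There are compact sets $B^-\subseteq P^-$, $B^+\subseteq N$ and a constant $C_1$ such that, for all $\sigma$-compact sets $D,E\subseteq F$,
$$\vol(D\cap E)\leq C_1\vol(DB^-)\vol(EB^+).$$
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop-chamber}]
We have $N\subseteq U^+(\omega)$ and $N^-\subseteq U^-(\omega)$. These groups generate $G$, since $G$ has no compact factor. By Lemma \ref{lem-hopf}, we may assume that the walk is transient.

As $g$ ranges over $M\exp(\ka^+)$, the sets $gB^-g^{-1}$ and $g^{-1}B^+g$ stay in a fixed compact set $B\ni e$. Put $F'=FBK$. By Lemma \ref{lem-cor}(ii), $\Phi_{F'}\leq C_2\,\theta\circ\ell$ for some $C_2$. Let
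$$V_k(\omega)=\{y\in F':\ yw_j(\omega)\in F'\text{ for at least $k$ values of }j\geq1\}.$$
By transience, $\vol V_k(\omega)\to0$ almost surely. Fix $k$ such that the set $\Omega_*=\{\vol V_k\leq(2C_1C_2)^{-1}\}$ has positive measure.

Fix $\omega$ and a finite set $I$ of times $n\geq1$ such that $T^n\omega\in\Omega_*$. Put $D_n=F\cap Fw_n$. Let $E_n$ be the set of $y\in F$ such that $yw_j(T^n\omega)\in F$ for at least $k$ values of $j\geq1$. Along any trajectory, at most $k$ visits to $F$ are followed by fewer than $k$ further visits. Integrating over starting points in $F$, we get
$$\sum_{n\in I}\Phi_F(w_n)\leq k\vol(F)+\sum_{n\in I}\vol(D_n\cap E_n).$$
The choice of $B$ gives $D_nB^-\subseteq F'\cap F'w_n$ and $E_nB^+\subseteq V_k(T^n\omega)$. Hence Lemma \ref{lem-product} yields $\vol(D_n\cap E_n)\leq\frac12\theta(\ell(w_n))$ for $n\in I$.

Each $|w_n|_i$ grows at least linearly, so the error terms in Lemma \ref{lem-cor}(i) have a finite sum $C_3$. Therefore
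$$\sum_{n\in I}\theta(\ell(w_n))\leq C_3+k\vol(F)+\frac12\sum_{n\in I}\theta(\ell(w_n)).$$
It follows that $\theta(\ell(w_n))$ is summable over the set $\{n\geq1:T^n\omega\in\Omega_*\}$, which almost surely has positive density. Two vectors of a Weyl chamber have a non-negative scalar product, so each $|w_n|_i$ is non-decreasing and $\theta(\ell(w_n))$ is non-increasing. This gives \eqref{eq-sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-product}]
The Lie algebras of $P^-$ and $N$ are complementary, so $g\mapsto(gP^-,gN)$ is a local diffeomorphism from $G$ to $G/P^-\times G/N$. We can thus cover $F$ by finitely many bounded charts $V\simeq V_1\times V_2$, on which $\vol$ is comparable to Lebesgue measure, and choose compact sets $B^\pm$ with the following property. Two points of $V$ with the same first coordinate differ on the right by an element of $B^-$, and two points with the same second coordinate differ by an element of $B^+$.

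Let $D_1$ be the first projection of $D\cap V$, and $E_2$ the second projection of $E\cap V$. Then
$$D\cap E\cap V\subseteq D_1\times E_2,\qquad D_1\times V_2\subseteq DB^-,\qquad V_1\times E_2\subseteq EB^+.$$
Summing over the charts gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

We first reduce to Proposition \ref{prop-chamber}. As in \cite[Section 2]{Ben}, we use the flat determined by a pair of flags.

The limit flags satisfy $\xi^\pm(\omega)=b(\omega)\xi^\pm(T\omega)$. Choose a measurable map $h:\Omega\to G$ such that $h(\omega)\xi_0^\pm=\xi^\pm(\omega)$, and such that $h(\omega)o$ is the orthogonal projection of $o$ on the flat $h(\omega)Ao$. Then
$$h(\omega)^{-1}w_n(\omega)h(T^n\omega)\in a_{S_n(\omega)}M$$
for an additive cocycle $(S_n)_{n\in\Z}$ with values in $\ka$. The projection of $w_no$ on the flat is $h(\omega)a_{S_n}o$. This projection is $1$-Lipschitz in each factor, so
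\begin{equation}\label{eq-proj}
|a_{S_n}|_i\leq|w_n|_i.
\end{equation}

Let $\Omega_0$ be a set of positive measure on which $h$ is bounded. As $n\to+\infty$ with $T^n\omega\in\Omega_0$, the sequence $a_{S_n}$ converges to the flag $\xi_0^+$. This means that $\alpha(S_n)\to\infty$ for all positive roots $\alpha$. So there are $n_0$ and $\Omega_1\subseteq\Omega_0$ of positive measure such that $S_n(\omega)\in\ka_1^+$ whenever $\omega\in\Omega_1$, $T^n\omega\in\Omega_0$ and $n\geq n_0$. If $T$ is aperiodic, choose $\Omega'\subseteq\Omega_1$ of positive measure with return time $\tau\geq n_0$. If $T$ is periodic, let $\Omega'$ be an atom of $\Omega_0$, so that $S_{j\tau}=jS_\tau$ on $\Omega'$. In both cases $S_\tau\in\ka^+_\varepsilon$ on $\Omega'$ for some $\varepsilon>0$.

We apply Proposition \ref{prop-chamber} after conjugating by $h$ and inducing on $\Omega'$. In its first case, the original walk is recurrent and ergodic. The Green function of $F$ is then infinite almost everywhere on $F$, so the series of Theorem \ref{th3} diverges. In its second case,
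\begin{equation}\label{eq-induced}
\sum_{j\geq0}\theta\big(\ell(a_{S_{\tau_j}})\big)<\infty\quad\text{for almost every }\omega\in\Omega',
\end{equation}
where $\dots<\tau_{-1}<\tau_0=0<\tau_1<\dots$ are the times of the visits to $\Omega'$. It remains to deduce \eqref{eq-sum}, that is, to account for the other times.

\medskip

Let $v_i$ be a unit vector in the open chamber of $\ka_i$, and put $\beta_i(n)=\langle S_n,v_i\rangle$. There is $\varepsilon'>0$ such that $\beta_i(\tau_{j+1})-\beta_i(\tau_j)\geq\varepsilon'$ for all $j$. For $n\in\Z$, define $J_i(n)\in\Z$ by
$$\beta_i(\tau_{J_i(n)})\leq\beta_i(n)<\beta_i(\tau_{J_i(n)+1}).$$
The assignment $n\mapsto\tau_{J_i(n)}$ makes sense along almost every $T$-orbit and commutes with the shift. The expected number of times assigned to $0$ is therefore
$$\sum_{n\in\Z}\PP(n\mapsto0)=\sum_{n\in\Z}\PP(0\mapsto-n)=1.$$
Birkhoff's theorem for the induced map then gives $\sharp\{n:|J_i(n)|\leq j\}=O(j+1)$ almost surely. Putting $J(n)=\max(0,\min_i|J_i(n)|-1)$, we obtain
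\begin{equation}\label{eq-count}
\sharp\{n: J(n)\leq j\}=O(j+1).
\end{equation}

By \eqref{eq-proj}, $|w_n|_i\geq|\beta_i(n)|\geq\varepsilon'J(n)$ for all $i$. If $G_i$ has rank one, the $i$-th component of $w_no$ converges to the forward endpoint of the geodesic on which we project, so $\beta_i(n)\to+\infty$. For such $i$ and large $n$ we thus have
$$|w_n|_i\geq\beta_i(\tau_{J(n)})=|a_{S_{\tau_{J(n)}}}|_i.$$
By Lemma \ref{lem-cor}(iv), the other factors enter $\theta$ only through its second term. Hence $\theta(\ell(w_n))\leq u_{J(n)}$ for large $n$, where
$$u_j=\theta\big(\ell(a_{S_{\tau_j}})\big)+\vol(F)e^{-c\varepsilon'j}.$$
The sequence $(u_j)$ is non-increasing, and summable by \eqref{eq-induced}. Summation by parts and \eqref{eq-count} give $\sum_{n\geq0}\theta(\ell(w_n))<\infty$ almost everywhere on $\Omega'$. This convergence is a $T$-invariant property, so \eqref{eq-sum} holds. \qed

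\subsection{Proof of Theorem \ref{th1}}

\subsubsection{Recurrence and ergodicity}

Assume that the Brownian motion is recurrent. By Lemma \ref{lem-cor}(iii), $\sum_n\theta(n\mathbf 1)=\infty$, and in particular $\sigma_F\neq0$. After inducing, we have $\E|b|<\infty$.

\begin{lemma}\label{lem-osel}
The walk satisfies the hypothesis of Lemma \ref{lem-hopf}, and its component in each rank one factor is regular.
\end{lemma}

\begin{proof}
Oseledets' theorem splits the Lie algebra of $G$ as $\kg=\bigoplus_\chi\kg_\chi(\omega)$, where $\frac1n\log\|\Ad(w_n^{-1})Y\|\to\chi$ as $n\to\pm\infty$ for non-zero $Y\in\kg_\chi(\omega)$. We have $\exp\kg_\chi\subseteq U^+$ for $\chi<0$, and $\exp\kg_\chi\subseteq U^-$ for $\chi>0$. Since $[\kg_0,\kg_\chi]\subseteq\kg_\chi$, the subalgebra generated by the $\kg_\chi$ with $\chi\neq0$ is an ideal. Each simple factor carries a non-zero exponent because $\lambda_i>0$. So this ideal is $\kg$, which proves the first claim.

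Now work in a rank one factor, with speed $\lambda>0$. By the geometric form of Oseledets' theorem \cite{Kai89}, there are geodesic rays $\rho^\pm$ such that $d(w_{\pm n}o,\rho^\pm(\lambda n))=o(n)$. Hence $w_{\pm n}o$ converges to the endpoint $\xi^\pm$ of $\rho^\pm$. Let $\beta$ be the Busemann function that vanishes at $o$ and increases toward $\xi^+$. Then $n\mapsto\beta(w_no)$ is an integrable additive cocycle, so $\beta(w_no)/n$ has the same limit at $+\infty$ and at $-\infty$. The first limit is $\lambda$. If $\xi^-=\xi^+$, the second would be $-\lambda$. Hence $\xi^-\neq\xi^+$.
\end{proof}

By Lemma \ref{lem-hopf}, it is now enough to prove recurrence. Let $H$ be the product of the factors of rank at least two. Lemma \ref{lem-cor}(iv) provides a non-zero $H$-invariant $f\in L^2(X)$. For a dense sequence $(g_j)$ in $G$, put $p=\sum_j2^{-j}|\pi(g_j)f|^2$. This function is integrable and almost everywhere positive. It is $H$-invariant because $H$ is normal. By Fact \ref{fact-hopf}, recurrence means that $\sum_np(xw_n)=\infty$ almost everywhere, a condition that does not involve the $H$-component of $b$.

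We may therefore replace this component with a constant $a_v$, where $v$ lies in the open Weyl chamber of $H$. By Lemma \ref{lem-osel}, the new walk is regular. For some $\kappa>0$, it satisfies $\kappa n\leq|w_n|_i\leq n/\kappa$ for all $i$ and large $n$. Lemma \ref{lem-cor}(i) gives
$$\Phi_F(w_n)\geq\theta(\kappa^{-1}n\mathbf 1)-C\vol(F)e^{-c\kappa n}.$$
As $\theta$ is monotone, the right-hand side has infinite sum. The walk is recurrent by Theorem \ref{th3}.

\subsubsection{Transience}\label{sec-trans}

Assume that the Brownian motion is transient, so that $\sum_n\theta(n\mathbf1)<\infty$. Choose $0<\kappa<\min_i\lambda_i$. Almost surely, $\theta(\ell(w_n))\leq\theta(\kappa n\mathbf 1)$ for large $n$. So \eqref{eq-sum} holds, and Theorem \ref{th1} is proved. Note that this argument allows infinite speeds. \qed

\bigskip
\noindent{\bf Remark.} The Green functions in \cite{Ben} are averaged over $\omega$. The same argument shows that these averages are locally integrable whenever $\sum_n\PP(\min_i|w_n|_i\leq\kappa n)<\infty$ for some $\kappa>0$. This holds for Zariski-dense random walks: the law of $b$ has spectral radius less than one on each $L^2(G_i)$ \cite{DG}, and balls grow at most exponentially.

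\section{Zero and infinite speed}\label{sec3}

In this section we prove Theorem \ref{th2} and its corollary. Except in the proof of the corollary, $G$ has rank one. We scale the metric of $G/K$ so that its curvature is at most $-1$, and identify $\ka$ with $\R$ so that $|a_s|=|s|$.

\subsection{An escape estimate}

Consider a walk with zero speed. After inducing, $\E|b|<\infty$. For an integer $t\geq1$, put
$$R_t=\max_{0\leq j\leq t}|w_j|,\qquad \eta(t)=\frac{\E(1+R_t)}{t}.$$
The variables $R_t/t$ tend to $0$ almost surely. They are dominated by the Birkhoff averages of $|b|$, which are uniformly integrable. Hence $\eta(t)\to0$. The function $\eta$ does not depend on $\Lambda$.

For a compact $K$-invariant set $F\subseteq X$, let
$$W(\omega)=\{x\in F:\ xw_j(\omega)\notin F\text{ for all }j\geq1\},\qquad\esc(F)=\E\vol(W).$$
If $\esc(F)=0$, then almost every point of $\Omega\times F$ returns to $\Omega\times F$ infinitely often. So the walk is recurrent if $\esc(F)=0$ for every such $F$. For $Y\subseteq X$, we write $Y^+=\{yg:y\in Y,\ |g|\leq3\}$.

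\begin{proposition}\label{prop-esc}
For all compact $K$-invariant sets $F,Y\subseteq X$ and all integers $t\geq1$,
$$\esc(F)\leq\vol\{x\in F:\ xa_s\notin Y\text{ for all }s\geq t\}+3\eta(t)\big(\vol(F)+\vol(Y^+)\big).$$
\end{proposition}

The idea is that rays drawn from the points of a slow path toward a common endpoint merge, so that their distant parts occupy little room. Fix a boundary point $\xi$ and a Busemann function $\beta$ increasing toward $\xi$. For $z\in G/K$ and $u\geq\beta(z)$, let $\rho_z(u)$ be the point of the ray $[z,\xi)$ at which $\beta=u$. Comparison with the upper half-plane gives
\begin{equation}\label{eq-merge}
d(\rho_z(u),\rho_{z'}(u))\leq e^{\beta(z)+d(z,z')-u}\qquad\text{for }u\geq\max(\beta(z),\beta(z')).
\end{equation}

\begin{lemma}\label{lem-cover}
Let $z_0,\dots,z_{q-1}\in G/K$, let $d_k=d(z_{k-1},z_k)$, and let $L\geq0$. The points $\rho_{z_k}(u)$ with $u\in\Z$ and $\beta(z_k)\leq u\leq\beta(z_0)+L$ can be covered by at most $L+1+\sum_{k\geq1}(d_k+3)$ balls of radius $1$.
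\end{lemma}

\begin{proof}
Fix $u$. For $k\geq1$ with $\beta(z_k)\leq u$, put $\varepsilon_k(u)=\min(1,e^{\beta(z_k)+d_k-u})$. If $\varepsilon_k(u)<1$, then $\rho_{z_{k-1}}(u)$ is defined, and by \eqref{eq-merge} it lies within $\varepsilon_k(u)$ of $\rho_{z_k}(u)$.

Center a ball at $\rho_{z_0}(u)$ if this point is defined. Then run through the indices $k$ in increasing order, and center a new ball at $\rho_{z_k}(u)$ whenever the sum of the $\varepsilon_k(u)$ since the last ball (or since the start) reaches $1$. These balls cover all the points of level $u$. Their number is at most $1_{u\geq\beta(z_0)}+\sum_k\varepsilon_k(u)$. To conclude, sum over $u$ and note that $\sum_{u\geq\beta(z_k)}\varepsilon_k(u)\leq d_k+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-esc}]
Fix $t'>t$, an integer $q\geq1$ and $\omega\in\Omega$. Put
$$D=\{y\in F:\ ya_s\notin Y\text{ for all }s\in[t,t']\}.$$
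The set $W_j=W(T^j\omega)w_j^{-1}$ consists of the points whose last visit to $F$ occurs at time $j$. These sets are disjoint, and we will bound the measure of their union over $0\leq j<qt$.

Cut this range into blocks $kt\leq j<(k+1)t$, and put $z_k=w_{kt}o$, $r_k=R_t(T^{kt}\omega)$. Call the $k$-th block good if $r_k\leq t/2$. Apply Lemma \ref{lem-cover} with $L=t'+1+\sum_kr_k$, and write the centers of the balls as $g_1o,\dots,g_mo$. Since $d_k\leq r_{k-1}$, we have
$$m\leq t'+2+3\sum_{k<q}(1+r_k).$$

Let $j$ belong to a good block $k$. Choose $l_j\in K$ such that $s\mapsto w_jl_ja_so$ is the ray from $w_jo$ to $\xi$. For $s\in[t,t']$, the point $w_jl_ja_so$ has level $u=\beta(w_jo)+s$, and
$$\beta(z_k)+r_k\leq u\leq\beta(z_0)+L-1.$$
By \eqref{eq-merge}, this point is within distance $1$ of $\rho_{z_k}(u)$, hence within distance $3$ of some $g_io$. So every $x\in W_j$ satisfies either $xw_jl_j\in D$, or $xg_i\in Y^+$ for some $i\leq m$. It follows that
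$$\sum_{j<qt}\vol W(T^j\omega)\leq t\vol(F)\,\sharp\{k<q:r_k>t/2\}+qt\vol(D)+m\vol(Y^+).$$
Take expectations, using $\PP(R_t>t/2)\leq2\eta(t)$, and divide by $qt$. The result follows by letting $q\to\infty$ and then $t'\to\infty$.
\end{proof}

\noindent{\bf Remark.} The decomposition by last visits is the one used by Kesten, Spitzer and Whitman for the range of a random walk \cite[Section 4]{Spi}. Lemma \ref{lem-cover} is in the spirit of the linear bounds of Benjamini and Eldan \cite{BE} for the volume of hyperbolic convex hulls.

\subsection{Quotients modelled on trees}

Let $G=SO_e(d,1)$. By Lubotzky \cite{Lub}, some cocompact lattice of $G$ maps onto a non-abelian free group. Passing to a subgroup of finite index, we get a torsion-free cocompact lattice $\Gamma$ that maps onto a free group of rank $3$, hence onto $\Z/2*\Z/2*\Z/2$. Let $\mathbb T$ be the $3$-regular Cayley tree of this free product.

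Any subtree $\cT\subseteq\mathbb T$ containing $e$ carries a transitive right action of the free product: a generator $s$ sends $z$ to $zs$ if $zs\in\cT$, and fixes $z$ otherwise. Let $\Lambda_\cT$ be the stabilizer of $e$ in $\Gamma$, and put $X_\cT=\Lambda_\cT\backslash G$.

Fix a bounded, right $K$-invariant Borel fundamental domain $\cD\subseteq G$ for $\Gamma$. For $x\in\Lambda_\cT\gamma\cD$, put $[x]=e\cdot\gamma\in\cT$. We call the fibers of this map \emph{tiles}. They all have measure $\vol(\cD)$. Since $\Gamma$ is cocompact, there is $C_0\geq1$, independent of $\cT$, with the following properties.
\begin{itemize}
\item[(T1)] $\dist([x],[xg])\leq C_0(1+|g|)$ for all $x\in X_\cT$ and $g\in G$.
\item[(T2)] The vertex $[\Lambda_\cT g]$ lies in the ball of radius $C_0(1+|g|)$ around $e$ in $\cT$, and it depends on $\cT$ only through this ball.
\end{itemize}

\begin{lemma}\label{lem-tree}
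\begin{itemize}
\item[(i)] The Brownian motion on $X_\cT/K$ is recurrent if and only if the simple random walk on $\cT$ is.
\item[(ii)] If $\cT$ is infinite and all but finitely many of its vertices have degree $3$, then $0$ is not in the spectrum of $\Delta$.
\item[(iii)] If $F$ is the tile of $e$, then $\cG_F\leq C\,\mathcal R(\cT)$. Here $\mathcal R(\cT)$ is the effective resistance from $e$ to infinity, and $C$ does not depend on $\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
The manifold $X_\cT/K$ has bounded geometry and is quasi-isometric to $\cT$, so (i) is Kanai's theorem \cite{Kan}. For (ii) and (iii) we use his discretization. Let $f\in C_c^\infty(X_\cT/K)$, and let $\bar f(z)$ be its average on the tile of $z$. The Poincar\'e inequality, applied on the $\Gamma$-translates of one large ball of $G/K$, gives
$$\sum_{z\sim z'}|\bar f(z)-\bar f(z')|^2+\int|f(x)-\bar f([x])|^2\,d\vol(x)\leq C\|\nabla f\|^2,$$
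with $C$ independent of $\cT$.

In case (ii), the tree has a positive Cheeger constant. The first sum then dominates a multiple of $\sum_z|\bar f(z)|^2$ \cite[Chapter 6]{LP}, so $\|f\|^2=O(\|\nabla f\|^2)$. For (iii), the first sum is at least $|\bar f(e)|^2/\mathcal R(\cT)$ by Dirichlet's principle. We conclude with the formula $\cG_F=\sup_f|\langle f,1_F\rangle|^2/\|\nabla f\|^2$.
\end{proof}

We will use trees of the following form. Let $\cB\ni e$ be an infinite subtree of $\mathbb T$, and let $\cB_k$ be the set of its vertices at distance $k$ from $e$. Given \emph{depths} $D_0,D_1,\ldots\in\N\cup\{\infty\}$, we keep a vertex $z\in\mathbb T$ when $\dist(z,\cB)\leq D_k$, where $k$ is such that the point of $\cB$ closest to $z$ lies in $\cB_k$.

\subsection{Proof of Theorem \ref{th2}}

By Theorem \ref{th1}, the geodesic flow and the Brownian motion have the same recurrence type. Statement (b) was proved in Section \ref{sec-trans}. For $\lambda>0$, statement (a) is part of Theorem \ref{th1}. For $\lambda=0$, apply Proposition \ref{prop-esc} with $Y=F$. Its first term vanishes because the flow is recurrent, and letting $t\to\infty$ gives $\esc(F)=0$.

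\subsubsection{Infinite speed}

We prove (c) by building a recurrent quotient whose Green series diverges very slowly.

Let $\mathcal N(u)=\sharp\{n\geq0:|w_n|\leq u\}$. As $\lambda=\infty$, we have $\mathcal N(u)=o(u)$ almost surely. By the Borel--Cantelli lemma, we can choose integers $t_1<t_2<\cdots$ such that, almost surely, for all large $k$,
\begin{equation}\label{eq-fast}
\mathcal N(u)\leq u/k^3\quad\text{for all }u\geq t_k.
\end{equation}

Let $\cB$ be a ray, and let $\cT$ be given by finite depths $D_k$. This tree is recurrent, hence so is the geodesic flow on $X_\cT$. Let $\cT_k$ be the tree obtained by changing $D_k,D_{k+1},\dots$ to $\infty$. Whatever the depths, $\mathcal R(\cT_k)\leq k+2$.

Let $F$ be the tile of $e$, so that $\Phi_F(a_n)=\vol\{g\in\cD:[\Lambda_\cT ga_n]=e\}$. By (T2), if the depths grow fast enough, this number is the same for $\cT$ and $\cT_k$ whenever $n\leq t_k$. We apply Lemma \ref{lem-cor}(i) in $X_\cT$, and then Lemmas \ref{lem-cor}(i), \ref{lem-cor}(iii) and \ref{lem-tree}(iii) in $X_{\cT_k}$. For the function $\theta=\theta_F$ of $X_\cT$, this gives
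$$\sum_{1\leq n\leq t_k}\theta(n)=O(k).$$

Let $u_1\leq u_2\leq\cdots$ be the values $|w_n|$ that lie in $(t_k,t_{k+1}]$, listed with multiplicity. For large $k$, \eqref{eq-fast} gives $k^3j\leq u_j\leq t_{k+1}$. Since $\theta$ is non-increasing,
$$\sum_j\theta(u_j)\leq\sum_{j:\,k^3j\leq t_{k+1}}\theta(k^3j)\leq k^{-3}\sum_{1\leq n\leq t_{k+1}}\theta(n)=O(k^{-2}).$$
So \eqref{eq-sum} holds, and the walk on $X_\cT$ is transient.

\subsubsection{Zero speed}

We prove (d) by building a transient quotient in which geodesics are held back for a long time in large dead ends.

Let $\cB$ be a spherically symmetric subtree with $\sharp\cB_k\asymp k^2$. It is transient because $\sum_k1/\sharp\cB_k<\infty$, and so is every tree $\cT\supseteq\cB$. In $X_\cT$, let $Y_k$ be the closure of $\{x:\dist([x],\cB_k)\leq2C_0\}$. By (T1), $\vol(Y_k^+)=O(k^2)$, uniformly in $\cT$. Put $Q_i=\{g\in G:|g|\leq i\}$.

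We choose by induction integers $0=k_0<k_1<\cdots$, times $t_i$, and finite depths. At step $i\geq1$, the depths $D_k$ with $k<k_{i-1}$ are known. Let $\cT_i$ be the tree in which all the other depths are infinite. By Lemmas \ref{lem-tree}(ii) and \ref{lem-cor}(v), there is $c_i>0$ such that, in $X_{\cT_i}$,
$$\vol(\Lambda_{\cT_i}Q_i\cap Y_ka_{-n})=O_i(ke^{-c_in}).$$
By (T2), for $g\in Q_i$ the vertex $[\Lambda_{\cT_i}ga_n]$ can be within $2C_0$ of $\cB_k$ only if $n\geq k/C_0-i-3$. Also, the projection $Q_i\to X_{\cT_i}$ has bounded multiplicity. Summing over $n$, we can therefore choose $k_i>k_{i-1}$ such that
\begin{equation}\label{eq-avoid}
\vol\{g\in Q_i:\ \dist([\Lambda_{\cT_i}ga_n],\cB_{k_i})\leq2C_0\text{ for some }n\in\N\}\leq1/i.
\end{equation}
Next, choose $t_i$ such that $\eta(t_i)k_i^2\leq1/i$. We then require that $D_k\geq C_0(1+i+t_i)$ for all $k\geq k_{i-1}$. Finally, for $k_{i-1}\leq k<k_i$, we fix finite depths $D_k$ that meet the requirements of steps $1,\dots,i$.

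Let $\cT$ be the resulting tree. The geodesic flow on $X_\cT$ is transient. Let $F\subseteq X_\cT$ be compact and $K$-invariant. For large $i$, we have $F\subseteq\Lambda_\cT Q_i$, and $[F]$ lies in the component of $e$ in $\cT\smallsetminus\cB_{k_i}$, which is finite. By transience and (T1), for almost every $x\in F$ there is $n\in\N$ such that $[xa_n]$ is within $2C_0$ of $\cB_{k_i}$.

The trees $\cT$ and $\cT_i$ have the same ball of radius $C_0(1+i+t_i)$. By (T2) and \eqref{eq-avoid}, the points $x\in F$ for which such an $n$ is at most $t_i$ have measure at most $1/i$. Proposition \ref{prop-esc}, with $Y=Y_{k_i}$ and $t=t_i$, now gives
$$\esc(F)\leq\frac1i+3\eta(t_i)\big(\vol(F)+O(k_i^2)\big)\underset{i\to\infty}{\longrightarrow}0.$$
So the walk on $X_\cT$ is recurrent. \qed

\begin{proof}[Proof of the corollary]
The condition is sufficient by Theorem \ref{th1}. Suppose that $\lambda_i\in\{0,\infty\}$ for some $i$. The adjoint group of $G$ is $\prod_jSO_e(d_j,1)$. Let $\Lambda_i$ be given by Theorem \ref{th2}(c) or (d) for the $i$-th component of the walk. Choose cocompact lattices $\Lambda_j$ in the other factors, and let $\Lambda$ be the preimage of $\prod_j\Lambda_j$ in $G$. The map $X\to\Lambda_i\backslash SO_e(d_i,1)$ is proper and equivariant. Hence the walk and the Brownian motion have the same types as their $i$-th components, and these types differ.
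\end{proof}

\section{Appendix: spherical functions}\label{app}

In this appendix we prove Lemma \ref{lem-cor}. We rely on the following classical results.

\begin{fact}\label{fact-sph}
\begin{itemize}
\item[(a)] \emph{(Bochner--Godement, \cite[Chapter 9]{Wolf})} For every $K$-invariant $f\in L^2(X)$, there is a measure $\nu_f$ of mass $\|f\|^2$ on the positive definite spherical functions such that $\langle\pi(g)f,f\rangle=\int\varphi(g)\,d\nu_f(\varphi)$.
\item[(b)] \emph{(\cite{Cow,Oh})} On a simple group of rank at least two, there are $c,C>0$ such that every non-constant positive definite spherical function satisfies $|\varphi(g)|\leq Ce^{-c|g|}$.
\item[(c)] \emph{(\cite[Chapter IV]{Hel})} In rank one, let $\delta$ be the volume growth rate of $G/K$, and let $\beta$ be a Busemann function that vanishes at $o$ and increases toward its center. The spherical functions are $\varphi_z(g)=\int_Ke^{z\beta(kgo)}\,dk$, for $z\in\mathbb C$. They satisfy $\varphi_z=\varphi_{\delta-z}$ and $-\Delta\varphi_z=z(\delta-z)\varphi_z$. For $0\leq s<\delta/2$, the function $e^{s|g|}\varphi_s(g)$ is bounded.
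\end{itemize}
\end{fact}

\begin{proof}[Proof of Lemma \ref{lem-cor}]
Choose $c$ small enough for Fact \ref{fact-sph}(b) in each factor of higher rank, and at most $\delta/4$ in each factor of rank one. We claim that every positive definite spherical function $\varphi$ of a simple factor satisfies
\begin{equation}\label{eq-slow}
e^{-s|g|}\leq\varphi(g)\leq Ce^{-s|g|}\ \text{ for some }s\in[0,c),\qquad\text{or}\qquad|\varphi(g)|\leq Ce^{-c|g|}.
\end{equation}
We call $\varphi$ \emph{slow} in the first case and \emph{fast} in the second.

In higher rank, the claim is Fact \ref{fact-sph}(b), and the only slow function is $1$, with $s=0$. In rank one, the eigenvalue $z(\delta-z)$ is real and non-negative, so we may take $z\in[0,\delta/2]$ or $\operatorname{Re}z=\delta/2$. Since $|g|+\beta(kgo)\geq0$, the quantity $e^{s|g|}\varphi_s(g)$ is at least $1$ and non-decreasing in $s\geq0$. It is bounded for $s=\delta/4$. This settles the case $z\in[0,c)$. The function $s\mapsto\varphi_s(g)$ is convex and symmetric about $\delta/2$. So if $\operatorname{Re}z\geq c$, then $|\varphi_z|\leq\varphi_{\operatorname{Re}z}\leq\varphi_c\leq Ce^{-c|g|}$. The claim follows.

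Let $\mathcal E(\varphi)\geq0$ be the eigenvalue of $-\Delta$ on $\varphi$. For a slow function, $\mathcal E(\varphi)\asymp s$. For a fast function, $\mathcal E(\varphi)$ is bounded below. Indeed, $e^{-t\mathcal E(\varphi)}$ is the integral of $\varphi$ against the heat kernel at time $t$, and by \eqref{eq-slow} this is at most $1/2$ for some fixed $t$.

A spherical function of $G$ is a product $\varphi=\prod_i\varphi_i$, and $\mathcal E(\varphi)=\sum_i\mathcal E(\varphi_i)$. Put $\nu=\nu_{1_F}$. Let $\nu^0$ be the restriction of $\nu$ to the products whose factors are all slow, and let $\sigma_F$ be the image of $\nu^0$ under $\varphi\mapsto(s_1,\dots,s_r)$. Every other product satisfies $|\varphi(g)|\leq Ce^{-c\min_i|g|_i}$. Integrating \eqref{eq-slow} and enlarging $C$, we obtain (i), together with
$$\int|\varphi(g)|\,d\nu(\varphi)\leq C\,\theta_F(\ell(g)).$$

For (ii), let $\chi$ be the indicator function of $\{|g|\leq R\}$ divided by $\vol(F)$. For large $R$ we have $1_{F'}\leq\pi(\chi)1_F$. As $\chi$ is bi-$K$-invariant,
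$$\Phi_{F'}(g)\leq\langle\pi(g)\pi(\chi)1_F,\pi(\chi)1_F\rangle=\int\Big|\int_G\chi\varphi\Big|^2\varphi(g)\,d\nu(\varphi)\leq C\|\chi\|_1^2\,\theta_F(\ell(g)).$$

For (iii), we have $\cG_F=\int\mathcal E(\varphi)^{-1}d\nu(\varphi)$. By the eigenvalue estimates above, both quantities in (iii) are comparable to $\vol(F)+\int(s_1+\dots+s_r)^{-1}d\sigma_F(s)$.

The first part of (iv) holds by construction. For the second part, the function $\int\varphi\,d\nu^0$ is positive definite, and so is $\Phi_F-\int\varphi\,d\nu^0$. Hence $\int\varphi(g)\,d\nu^0=\langle\pi(g)f,f\rangle$ for some $f\in L^2(X)$, which is non-zero if $\sigma_F\neq0$. This coefficient is constant on the factors of rank at least two, so these factors fix $f$.

Finally, under the hypothesis of (v), all the measures $\nu_f$ are carried by $\{\mathcal E\geq\mathcal E_0\}$ for some $\mathcal E_0>0$. On this set, \eqref{eq-slow} gives a uniform exponential decay. This proves (v) for $f=f'$, and the general case follows by polarization.
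\end{proof}

\end{document}
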